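\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[KS-FKPP pulsating fronts]{Pulsating fronts for the Keller-Segel-FKPP equation with strong chemotaxis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct pulsating fronts of the Keller-Segel-FKPP equation that invade the state $0$ at the minimal speed $2$ and leave a nonconstant periodic steady state behind them. Henderson and Rezek observed such fronts numerically and asked whether they exist. We show that they do when the diffusivity $d$ of the signal is large and the sensitivity is $\chi=d^p$ with $p>6$. This regime is far from the onset of the Turing instability. The wake is an array of narrow spikes, whose spacing we compute and whose height tends to $3/2$. The proof follows the solution through a cycle in which two spikes are born and two spikes merge, and closes the cycle with a fixed point argument.
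\end{abstract}

\maketitle

\section{Introduction}

We study the patterns left behind by an invasion in the Keller-Segel-FKPP system
\begin{equation}\label{e.ks}
\begin{cases}
u_t+\chi(uv_x)_x=u_{xx}+u(1-u),\\
-dv_{xx}=u-v,
\end{cases}
\qquad x\in\R,
\end{equation}
where $\chi,d>0$ and $v$ is the bounded solution of the second equation. The unknown $u$ is the density of a population that diffuses, grows logistically, and climbs the gradient of a signal $v$ that it emits. The strength of this attraction is $\chi$, and its range is $\sqrt d$.

Traveling waves of \eqref{e.ks} were first constructed under smallness conditions on $\chi$ \cite{NPR,SSX}; see \cite{Shen} for recent developments and \cite{AHS} for the repulsive case. Henderson and Rezek \cite{HR} constructed them for all $\chi,d>0$. However, the state $1$ is linearly unstable when $\chi>(1+\sqrt d)^2$. In this range, the simulations in \cite{HR} show a front that moves at a speed close to $2$, oscillates periodically in time, and deposits a periodic pattern. The existence of such \emph{pulsating fronts} is posed there as an open question. The same paper asks whether the peaks of the pattern stay bounded as $\chi\to\infty$, as the simulations suggest.

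The closest rigorous results concern fronts between a pattern and the constant state from which it bifurcates. These were constructed near onset for the Swift-Hohenberg equation \cite{CE,EW} and the nonlocal Fisher-KPP equation \cite{FH}, and away from onset for the Cahn-Hilliard equation, which is a gradient flow \cite{Scheel}. Pattern-forming invasions of the state $0$ in the nonlocal Fisher-KPP equation have been studied numerically and by formal asymptotics \cite{NPT,NBLM}. For chemotaxis on bounded intervals, the birth and merging of spikes was observed in \cite{PH}, and spikes with a $\sech^2$ core were analyzed asymptotically in \cite{KKW,KWA,KWW}. These works describe several ingredients of the mechanism below. To our knowledge, no pulsating front of \eqref{e.ks} with a patterned wake was known to exist for any value of the parameters.

\subsection{Main result}

\begin{definition}
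A \textbf{pulsating front} with speed $c>0$ is a positive, bounded, classical solution of \eqref{e.ks} on $\R\times\R$ such that, for some $\mathcal L>0$,
\[
u(t+\mathcal L/c,x+\mathcal L)=u(t,x),\qquad\text{and}\qquad u(t,x)\to0\ \text{ as }x-ct\to+\infty.
\]
It \textbf{connects $0$ to} an $\mathcal L$-periodic steady state $P$ if $u(t,x)-P(x)\to0$ as $x-ct\to-\infty$.
\end{definition}

Equivalently, $u(t,x)=U(x-ct,x)$ with $U$ periodic in its second variable, as in \cite{SKT}.

\begin{theorem}\label{t.main}
Fix $6<p_1\le p_2<\infty$. If $d$ is sufficiently large and $d^{p_1}\le\chi\le d^{p_2}$, then \eqref{e.ks} has a pulsating front with speed $2$ that connects $0$ to a positive, even, nonconstant periodic steady state $P$. Both limits are attained exponentially fast, and $u\le C_0$ for an absolute constant $C_0$. As $d\to\infty$, uniformly in $\chi$, the period and the shape of $P$ satisfy
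\[
\mathcal L=(1+o(1))\sqrt d\,\log\frac{\chi}{d^{5/2}},\qquad
\sup_{|x|\le\mathcal L/2}\Big|P(x)-\frac32\sech^2\Big(\frac x2\sqrt{\frac{3\chi}d}\Big)\Big|\to0.
\]
\end{theorem}

Three comments are in order. First, no slower front exists, because every bounded positive solution spreads at speed at least $2$ \cite{HH}. Second, the theorem answers the question about the peaks for these fronts: as $\chi$ grows the spikes become thinner, but not taller. Third, Henderson and Rezek expect pulsating fronts to exist and be stable for all $\chi>(1+\sqrt d)^2$. We do not prove this. Our range of parameters does not contain their simulations, where $d=1$, and we do not address stability or uniqueness.

\subsection{Discussion of the proof}

\subsubsection*{Main difficulties}

There is no comparison principle, no small amplitude, and no known gradient structure. Moreover, a traveling wave is periodic in the moving frame with every period, so a fixed point argument must be run on a set of data that excludes traveling waves. We use data with tall, isolated spikes.

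We must then follow the collapse of a smooth bump into a new spike, with no control of the fine structure of the collapse. The danger lies at the stagnation point between the bump and the previous spike. A small clump sitting there is pulled in both directions and could drag the new spike into the old one. We exclude this with a barrier that is insensitive to the mass on its left (Lemma \ref{l.nuc}). The barrier works only if the left tail of the bump is thin enough compared with its mass. This is an inequality between constants, and we verify it with explicit sub- and supersolutions.

\subsubsection*{Outline of the proof of Theorem \ref{t.main}}

Let $\ell=\sqrt d$, $H=\log\ell$ and $\chi=d^{k+2}$, and measure lengths in units of $\ell$. A mature spike at $0$ creates a drift of size $\ell^ke^{-|x|}$ toward itself. One period consists of four events.
\begin{enumerate}
\item A bump at $0$ collapses into a spike, which sweeps away the leading edge up to $x\approx(k+1)H$.
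\item After a time of order $\ell H$ the leading edge has regrown, and a second spike forms at $x\approx kH$.
\item The second spike sweeps away the leading edge up to $x\approx2kH$. It then merges with the first one at $x\approx kH/2$.
\item After another time of order $\ell H$, a new bump appears at $x\approx(2k-1)H$.
\end{enumerate}
The merging moves the last spike away from the next bump. When $k>4$, the spikes left behind are far enough apart that they barely move during a period. They are also close enough that the drift between them prevents any regrowth.

In Section \ref{s.period} we state this as an estimate for a return map and find a fixed point. In Section \ref{s.wake} we prove that its wake converges to a steady state. The estimate for the return map is proved in Section \ref{s.proofs}. The tools are classical: symmetrization and virial identities for aggregation equations, the Feynman-Kac and Girsanov formulas \cite{KS}, the semiconvexity of the logarithm of a solution to the heat equation \cite{LY}, and the Cole-Hopf transform \cite{Hopf}.

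\subsection*{Notation}

It suffices to prove the theorem along any sequence with $d\to\infty$ and $\log\chi/\log d\to k+2$, where $k>4$. All asymptotic notation refers to such a sequence and is uniform in the data. A quantity is \emph{negligible} if it is $O(\ell^{-K})$ for every $K$. The positive constants $c,C$ may depend on $k$ and may change from line to line. The constant $\delta>0$ is chosen small depending on $k$, and the constants in $O(\delta)$ and $O(\delta^2)$ do not depend on it.

\section{The problem over one period}\label{s.period}

Set
\[
\ell=\sqrt d,\quad \nu=\ell^{-2},\quad \eps=\frac d\chi,\quad m=\sqrt{\frac{12\nu}\eps}=\ell^{k+o(1)},\quad H=\log\ell,\quad S=\ell H,\quad R=\sqrt H .
\]
The function $\rho(t,x)=\eps^{-1}u(t,\ell x)$ solves
\begin{equation}\label{e.rho}
\rho_t+(b\rho)_x=\nu\rho_{xx}+\rho-\eps\rho^2,\qquad b=b[\rho],
\end{equation}
where
\[
z_-[f]=\frac12\int_{-\infty}^xe^{x'-x}f(x')\,dx',\quad z_+[f]=\frac12\int_x^\infty e^{x-x'}f(x')\,dx',\quad b=z_+-z_-,\quad z=z_++z_- .
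\]
We omit the argument when it is $\rho$. Note that $b_x=z-\rho$ and $|b|\le z$. If $f\ge0$ and $\phi$ is convex on an interval containing $\supp f$, then symmetrization gives
\begin{equation}\label{e.sym}
\int\phi'\,b[f]\,f=-\frac14\iint e^{-|x-x'|}\,|\phi'(x)-\phi'(x')|\,f(x)f(x')\le0 .
\end{equation}
For nonnegative, bounded, uniformly continuous data, \eqref{e.rho} has a unique nonnegative classical solution, which exists as long as it stays bounded \cite[Theorem 1.1]{SS}.

\subsection{Preliminaries}

\begin{lemma}[Regularity]\label{l.reg}
If $Z\ge1$ and $z\le Z$ on $[t-1,t]\times[x-1,x+1]$, then
\[
\rho(t,x)\le\frac{CZ}\nu\sup_{t-1\le s\le t}\int_{x-\nu/Z}^{x+\nu/Z}\rho(s,\cdot)\le\frac{CZ^2}\nu .
\]
If $t<1$, the same holds with $[0,t]$ in place of $[t-1,t]$ after adding $C\sup_{[x-1,x+1]}\rho(0,\cdot)$. If $z\le10m$ everywhere, then for $t\ge1$ we have $\eps\rho\le C_0$, with $C_0\ge1$ absolute, and $\eps|\partial_x^j\rho|\le C_j(m/\nu)^j$.
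\end{lemma}

\begin{proof}
Rescale $x$ by $\nu/Z$ and $t$ by $\nu/Z^2$. Then $\rho$ is a subsolution of an equation in divergence form with bounded coefficients. Apply the local $L^1$ to $L^\infty$ estimate, and then the interior derivative estimates \cite{Lieberman}.
\end{proof}

In the rest of this subsection we assume that $z\le10m$, that $\eps\rho\le C$, and that $\rho$ is $\ell^C$-Lipschitz in $x$. In particular, $\rho$ is negligible on an interval of fixed length if its integral there is negligible.

The next lemma says that no boundary condition is needed where the drift points out of an interval. We call the two unit intervals at the ends of an interval its \emph{collars}.

\begin{lemma}[Comparison]\label{l.comp}
Let $I$ be an interval with $|I|\ge3$, let $I'$ be $I$ without its collars, and let $t_1-t_0\le\ell^2$. Let $w>0$ satisfy $w+|w_x|\le\ell^C$ and
\begin{equation}\label{e.super}
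w_t+bw_x-\nu w_{xx}-w(1+w-z)\ge\ell^{-C}\qquad\text{on }[t_0,t_1]\times I,
\end{equation}
and let $\rho\le w$ on $I$ at time $t_0$. Suppose that on each collar one of the following holds:
\begin{enumerate}
\item[(a)] $\rho\le w$;
\item[(b)] after replacing $\rho$ by $\min(\rho,w)$ on that collar, the drift there has outward component at least $\ell^{-1/2}(2+w)-\vartheta(t)$, where $\vartheta\ge0$ and $\int\vartheta\,dt\le1/4$.
\end{enumerate}
Then $\rho\le w+O(e^{-\ell^{1/3}})$ on $[t_0,t_1]\times I'$.
\end{lemma}

\begin{proof}
Let $f=(\rho-w)_+$. Since $b_x=z-\rho$, Kato's inequality gives
\[
f_t+(bf)_x-\nu f_{xx}\le\big((1+w)f-\ell^{-C}\big)_+ .
\]
Let $\psi=\exp(-\sqrt\ell\,\mathrm{dist}(x,I'))$ and $E=\int_I\psi f$. As long as $E\le e^{-\sqrt\ell/2}$, the Lipschitz bound makes $f$ negligible on $I'$, so the right side vanishes there. On each collar $\psi$ is convex, so by \eqref{e.sym} we may discard the drift generated by $f$ on that collar. The kinks of $\psi$ are concave, and the boundary terms are at most $\ell^Ce^{-\sqrt\ell}$. Hence $\dot E\le\sqrt\ell\,\vartheta E+\ell^Ce^{-\sqrt\ell}$. Thus $E\le\ell^Ce^{-3\sqrt\ell/4}$ at all times, and the Lipschitz bound gives the claim.
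\end{proof}

We track spikes through their moments. A \emph{window} is an interval $J$ with $8\le|J|\le H^2$, together with a smooth cutoff $\zeta$ that equals $1$ on $J$ and vanishes at distance $1$ from $J$. Let $\mu=\zeta\rho$, $M=\int\mu$ and $\langle f\rangle=M^{-1}\int f\mu$, and put
\[
X=\langle x\rangle,\quad s_n=\langle(x-X)^{2n}\rangle^{\frac1{2n}},\quad r=\frac{Me^{-|J|}}{|J|},\quad
\sigma=\sup_{\supp\zeta\setminus J}\rho,\quad \omega=\sup_{\supp\zeta}z[(1-\zeta)\rho].
\]
The window is \emph{regular} if $X$ lies in the middle half of $J$, $M\le3m$, $\sigma\le1$, $Me^{-|J|}\ge H^5$, and $\omega=o(Me^{-|J|})$. It is \emph{quiet} if, in addition, $\rho$ is negligible on $\supp\zeta$ at distance at least $1/4$ from $X$. A quiet window may be recentered and resized, since this changes $M$ and $X$ negligibly.

\begin{lemma}[Spikes]\label{l.win}
Suppose that a window is regular on $[t_0,t]$. Then
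\begin{align}
\dot X&=\big\langle b[(1-\zeta)\rho]\big\rangle+O(s_1+H^2\sigma),\label{e.X}\\
s_n&\le C_n\Big(|J|e^{-c_nr(t-t_0)}+\sqrt{\nu/r}+\omega/r+H^2(\sigma/r)^{\frac1{2n}}\Big),\label{e.s}\\
\frac d{dt}\big(M+O(s_1)\big)&=M\Big(1-\frac{M^2}{m^2}+O\big(s_1+\omega/M+H^2\sigma\big)\Big).\label{e.M}
\end{align}
In \eqref{e.s}, $r$ stands for its minimum and $\omega,\sigma$ for their maxima on $[t_0,t]$. If $\sigma$ is negligible and $\omega/r\le\ell^{-c}$, the window is quiet after a time $H^2/r$.
\end{lemma}

\begin{proof}
For a test function $\phi$,
\begin{equation}\label{e.test}
\frac d{dt}\int\phi\mu=\int\big(\nu\phi''+b\phi'+(1-\eps\rho)\phi\big)\mu+\int\big(2\nu\phi'\zeta'+\nu\phi\zeta''+b\phi\zeta'\big)\rho ,
\end{equation}
and $|b|\le2M$ on $\supp\zeta$. Taking $\phi=1$ and $\phi=x$ and using \eqref{e.sym} gives \eqref{e.X}.

Next take $\phi=(x-X)^{2n}$. By \eqref{e.sym}, the inequality $|\alpha^{2n-1}-\beta^{2n-1}|\ge c_n|\alpha-\beta|^{2n-1}$, and Jensen's inequality,
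\begin{equation}\label{e.diss}
\langle\phi'b[\mu]\rangle\le-c_nMe^{-|J|}\langle|x-X|^{2n-1}\rangle\le-c_nrs_n^{2n}.
\end{equation}
Therefore
\[
\frac d{dt}s_n^{2n}\le-c_nrs_n^{2n}+C_n\big(\nu s_n^{2n-2}+\omega s_n^{2n-1}+s_n^{2n}+H^{4n}\sigma\big),
\]
which yields \eqref{e.s}. The last assertion follows from \eqref{e.s} and Markov's inequality with $n$ large.

Finally, let $\mathcal V=\iint|x-x'|\mu(x)\mu(x')\le2M^2s_1$ and $F=\frac12\sgn*\mu$. We have $\int|b[\mu]+F|\mu\le\mathcal V/2$ and $\int F^2\mu=M^3/12$. Thus \eqref{e.test} with $\phi=2|\cdot|*\mu$ gives
\[
\dot{\mathcal V}=4\nu\int\mu^2-\frac{M^3}3+M^3\,O\big(s_1+\omega/M+H^2\sigma\big).
\]
Also $\dot M=M-\eps\int\mu^2+O(M\sigma)$. Since $\eps=12\nu/m^2$, the quantity $M+3\mathcal V/m^2$ satisfies \eqref{e.M}.
\end{proof}

\begin{lemma}[Gaps]\label{l.gap}
Suppose that two windows are regular on $[t_0,t_1]$, where $t_1-t_0\le\ell^2$, and that their masses and centers satisfy $\sqrt{M_1M_2}\,e^{-|X_1-X_2|/2}\ge\ell^{1/5}$. If $\rho(t_0,\cdot)\le\eta\le1$ within distance $1$ of the gap between them, then $\rho\le\eta e^{-\ell^{1/6}(t-t_0)}$ in the gap, up to a negligible error.
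\end{lemma}

\begin{proof}
Let $I'$ be the gap, so that the collars of $I$ lie inside the windows. By Jensen's inequality, $z\ge c(M_1e^{X_1-x}+M_2e^{x-X_2})\ge c\ell^{1/5}$ on $I$, where $X_1<X_2$. Hence $w=\eta e^{-\ell^{1/6}(t-t_0)}+\ell^{-K}$ satisfies \eqref{e.super}. The center of each window is in its middle half, so a fixed fraction of its mass lies beyond the collar. The outward drift in Lemma \ref{l.comp}(b) is therefore at least $cMe^{-|J|}-\omega-C\ge1$.
\end{proof}

Ahead of the last spike the equation is almost linear. Indeed, with $B(t)=\frac12\int e^x\rho$,
\begin{equation}\label{e.B}
b(t,x)=-B(t)e^{-x}+\int_x^\infty\cosh(x'-x)\rho(t,x')\,dx' .
\end{equation}
Fix $\theta=10^{-4}/k$.

\begin{lemma}[Linearization]\label{l.lin}
Let $t_1-t_0\le kS$, and let $\bar B(t)\ge0$ be continuous. Suppose that
\[
|b+\bar Be^{-x}|+|b_x-\bar Be^{-x}|+\eps\rho\le\ell^{-3}\qquad\text{on }[t_0,t_1]\times[\Gamma,\infty).
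\]
Let $\bar\rho\ge0$ solve
\begin{equation}\label{e.lin}
\bar\rho_t-(\bar Be^{-x}\bar\rho)_x=\nu\bar\rho_{xx}+\bar\rho,
\end{equation}
with data at $t_0$ that are bounded by $\ell^C$ and agree with $\rho$ on $[\Gamma,\infty)$. Then $\rho=(1+o(1))\bar\rho+O(e^{-20kS})$ in each of the following cases:
\begin{enumerate}
\item[(i)] $x\ge\Gamma+1$, provided that $\bar Be^{-\Gamma}\ge10$ after time $t_0+H^2$;
\item[(ii)] $x\ge\Gamma+H/4$ and $t-t_0\le\theta S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write both equations in nondivergence form and use the Feynman-Kac formula, stopping the backward paths at $\Gamma$. The backward drifts are $-b$ and $\bar Be^{-x}$. Both potentials are at most $2$, and they differ by at most $\ell^{-3}$. The martingale in Girsanov's formula has quadratic variation $O(\ell^{-3}H)$, so it exceeds $1/H$ in modulus with probability at most $2e^{-c\ell^3/H^3}$. It remains to bound the probability of reaching $\Gamma$, for either drift, by $O(e^{-23kS})$.

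In case (ii), the Gaussian tail bound gives $2e^{-S/(100\theta)}$. In case (i), apply the generator to $\phi=e^{-\ell^{7/4}(x-\Gamma)}$. The result is always at most $2\ell^{3/2}\phi$, and it is nonpositive on $[\Gamma,\Gamma+1]$ except during a time $H^2$. So the probability is at most $\ell^C\exp(2\ell^{3/2}H^2-\ell^{7/4})$.
\end{proof}

Equation \eqref{e.lin} can be solved explicitly. Write $\bar\rho=e^{(1+\nu)(t-t_0)+x}N(t,e^x)$. Then $N_t=\nu y^2N_{yy}+(3\nu y+\bar B)N_y$. Thus, with $W$ a Brownian motion,
\begin{equation}\label{e.N}
N(t,y)=\mathbb E\,N(t_0,\cE_ty+\cI_t),\qquad \cE_s=e^{2\nu(s-t_0)+\sqrt{2\nu}W_{s-t_0}},\qquad \cI_t=\int_{t_0}^t\bar B(s)\cE_s\,ds .
\end{equation}

\subsection{The main estimate}

We first describe a bump that is about to collapse. Let $a_0=\ell^{-k-5}$. Fix a smooth, concave, nonincreasing function $\varphi$ that is constant on $(-\infty,-10]$ and equals $2(1-\log2-x)$ on $[-9,\infty)$. This line is tangent to $e^{-x}$, so $\varphi\le e^{-x}$. With $\gamma_E$ denoting Euler's constant,
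\begin{equation}\label{e.176}
\int_0^\infty\varphi(\log y)e^{-y}\,dy\ge2(1-\log2+\gamma_E)-2e^{-9}>1.76 .
\end{equation}

\begin{definition}
A density $\rho$ has a \textbf{seed} at $Y$ if
\begin{enumerate}
\item[(S1)] $\rho\le1.01\,a_0e^{x-Y}$ on $[Y-\frac{k+1}2H,Y]$;
\item[(S2)] $\int_{Y-H}^{Y+R}\varphi(x-Y)\rho\,dx\ge1.1\,a_0$;
\item[(S3)] $\rho\le2a_0$ on $[Y,\infty)$, and $\rho\le e^{-H^3}$ on $[Y+R/2,\infty)$.
\end{enumerate}
\end{definition}

Next we describe the leading edge. Let
\[
\mathcal F(q)=2k-1-q-\frac{(k-1)^2}{2q},\qquad q_*=\frac{2k-1+\sqrt{4k-3}}4 .
\]
Then $\mathcal F(q_*)=q_*$ and $\frac{k+1}2<q_*<k-1$, and hence $|\mathcal F'(q_*)|<1$. For a parameter $q$ near $q_*$, the moving frame is
\[
\xi=qS+\ell(x-x_c)-2t,\qquad\text{where }x_c=(k+1)H .
\]
Let $\Omega(\xi)=(\xi+H^2+1)e^{-\xi}$ and $\xi_c=(q_*+2\delta)S$. Let $\Lambda$ solve
\[
\Lambda''=e^{-(\xi-\xi_c)/\ell}(\Lambda+\Lambda'),\qquad\Lambda(\xi_c)=0,\qquad\Lambda'(\xi_c)=e^{-4\ell}.
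\]
With $\kappa=e^{-(\xi-\xi_c)/(2\ell)}$ we have $(\Lambda'+\kappa\Lambda)'\le2\kappa(\Lambda'+\kappa\Lambda)$. It follows that $e^{-4\ell}\le\Lambda'\le1$ on $[\xi_c,\infty)$.

Let $\Pi$ be the set of sequences $\pi=(q,L_1,L_2,\dots)$ such that
\[
|q-q_*|\le\delta,\qquad|L_1/H-(\tfrac{3k}2-1)|\le\delta,\qquad|L_j/H-(2k-1)|\le2\delta\quad(j\ge2).
\]
Put $X_j=-(L_1+\dots+L_j)$. Let $\cK_\pi(\lambda)$ be the set of functions $\rho\ge0$ with the following properties, in which $\xi$ is evaluated at $t=0$.
\begin{enumerate}
\item[(K1)] $\eps\rho\le C_0$, and $\rho$ has Lipschitz constant at most $\lambda\ell^{3k+5}$.
\item[(K2)] $m/2\le\int_{X_j-5}^{X_j+5}\rho\le2m$ for all $j$, and $\rho\le2a_0$ outside these intervals.
\item[(K3)] $\rho$ has a seed at $0$.
\item[(K4)] $\int_x^\infty(x'-x)\rho(x')\,dx'\le\Omega(\xi)$ for $\xi\ge-H^2$. Also $\rho\le e^{H^2}\Omega(\xi)$ for $\xi\ge0$, and $\rho\ge e^{-\xi}\Lambda(\xi)$ for $\xi\ge\xi_c$.
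\item[(K5)] On $[(q_*-2\delta)S,10kS]$ there is a function $f(\xi)$ with $|f'|\le5\delta/\theta$, $|f|\le5\delta^2S/\theta$, and $|\log\rho+\xi-f|\le\delta$.
\end{enumerate}

\begin{proposition}[One period]\label{p.period}
Let $\pi\in\Pi$ and $\rho_0\in\cK_\pi(2)$. There are numbers $T\in[S,kS]$, $Y'$, and $X'_j$ for $j\ge1$ such that the solution of \eqref{e.rho} exists on $[0,T]$ and the following hold.
\begin{enumerate}
\item[(a)] We have $Y'=(2k-1+o(1))H$, $X_1'+Y'=(k/2+o(1))H$, and $X'_{j+1}+Y'=X_j+e_j$ with $|e_j|\le6$. The number $q'=q+(\ell Y'-2T)/S$ satisfies $|q'-q_*|<\delta$.
\item[(b)] $\rho(T,\cdot+Y')\in\cK_{\pi'}(1/2)$, where $\pi'$ consists of $q'$ and the gaps between $0,X_1',X_2',\dots$.
\item[(c)] On $[0,T]$ we have $z\le10m$, each interval of length $4kH$ carries mass at most $Cm$, and $\rho\le Ce^{H^2}\Omega(\xi)$ for $\xi\ge0$. The spikes that start at the points $X_j$ stay in regular windows, have mass at least $m/3$, and move by $o(1)$.
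\end{enumerate}
Moreover $T$, $Y'$, $X_j'$ and $\rho(T,\cdot)$ depend continuously on $(\pi,\rho_0)$, for the product topology and locally uniform convergence.
\end{proposition}

We postpone the proof to Section \ref{s.proofs}. Note that $\pi'$ may lie slightly outside $\Pi$.

\subsection{Existence of a time-periodic solution}

\begin{proposition}\label{p.fixed}
There are $\pi\in\Pi$ and $\rho_0\in\cK_\pi(2)$ such that $\rho(T,\cdot+L)=\rho_0$, where $L=(2k-1+o(1))H$ and $\ell L=2T$.
\end{proposition}

\begin{proof}
Let $\pi_*$ be the center of $\Pi$, and let $\cK=\cK_{\pi_*}(1)$. This set is compact for locally uniform convergence. It is convex: (K1)--(K4) are convex constraints, and the bounds on $f$ in (K5) are preserved by taking the logarithm of a convex combination of functions $e^f$. It is also nonempty. Take the sum of bumps of mass $m$ at the $X_j$, the function $a_0e^x\exp(-e^x)$ cut off at $x=R$, and the function $\xi e^{-\xi}$ cut off at $\xi=S$.

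For $\pi$ in or near $\Pi$, let $\Theta_\pi$ be the following homeomorphism of $\R$. It translates each $[X_j-5,X_j+5]$ to the corresponding interval for $\pi_*$. It is the identity on $[-\frac{k+1}2H,H]$. On $[\frac32H,\infty)$ it is the translation that matches the two coordinates $\xi$. It is affine on the remaining intervals. Its slopes lie in $[1/2,2]$, so
\[
f\in\cK\ \Longrightarrow\ f\circ\Theta_\pi\in\cK_\pi(2),\qquad
f\in\cK_\pi(1/2)\ \Longrightarrow\ f\circ\Theta_\pi^{-1}\in\cK .
\]
Given $(\pi,f)\in\Pi\times\cK$, apply Proposition \ref{p.period} to $\rho_0=f\circ\Theta_\pi$. Send $(\pi,f)$ to the pair formed by the coordinatewise projection of $\pi'$ onto $\Pi$ and the function $\rho(T,\cdot+Y')\circ\Theta_{\pi'}^{-1}$. This continuous map has a fixed point by the Schauder-Tychonoff theorem.

We claim that the projection does nothing at the fixed point. By (a), this is true for $q'$ and for $L_1'=(\frac{3k}2-1+o(1))H$. It is then true for $L_2'=L_1+(\frac k2+o(1))H=(2k-1+o(1))H$. For $j\ge2$ we have $L'_{j+1}=L_j+e_{j-1}-e_j$. By induction, $L'_{j+1}=L_2+e_1-e_j$, which lies in the allowed range. Thus $\pi'=\pi$ and $\rho(T,\cdot+Y')=\rho_0$. Finally, $q'=q$ means that $\ell Y'=2T$.
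\end{proof}

\section{Obtaining a pulsating front: taking $t\to\infty$}\label{s.wake}

Extend the solution of Proposition \ref{p.fixed} to all times by $\rho(t+T,x+L)=\rho(t,x)$. It is positive by the strong maximum principle. By Proposition \ref{p.period}(c) and Lemma \ref{l.reg}, the corresponding $u$ is a pulsating front with speed $2$ and period $\mathcal L=\ell L$. It is bounded by $C_0$ and decays exponentially ahead. It remains to identify its wake.

Follow the spike located at $X_1$ at time $0$. Its neighbors are its own translates by $\pm(T,L)$, so they lie at distance $L+o(1)$. For $t\ge5T$, Lemmas \ref{l.win} and \ref{l.gap} show that these three spikes have quiet windows of bounded length, with negligible density between them. They also give $\omega\le\ell^{-3}$, $s_1\le\ell^{-3}$, and $M=m(1+O(\ell^{-3}))$ for the middle spike.

In this section $\zeta$ is an even cutoff that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. We define the position $X(t)$ of the spike by $\int x\zeta(x)\rho(t,X(t)+x)\,dx=0$. This differs negligibly from its center of mass, and $|\dot X|\le\ell^{-2}$. For $t\ge6T$, let
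\[
D(t)=\sup\Big(m^{-1}\|f_1-f_2\|_{L^1(-3L/4,3L/4)}+T|V_1-V_2|\Big),
\]
where the supremum is over all pairs $(f_i,V_i)=(\rho(t_i,X(t_i)\pm\cdot),\pm\dot X(t_i))$ with $t_i\ge t$. The two signs are chosen independently. Thus $D$ is nonincreasing, $D\le3$, and $T|\dot X|\le D$.

\begin{proposition}\label{p.wake}
For all $t\ge6T$, we have $D(t)\le2^{12-t/T}$.
\end{proposition}

\begin{proof}
This is clear for $t\le10T$. Let $t>10T$ and $\cD=2^{12-t/T}$, and suppose that the bound holds up to time $t-T$. We show that $D(t)=o(\cD)$, uniformly in $t$. For $s\in[-T,0]$, let $f_i(s,x)=\rho(t_i+s,X(t_i+s)\pm x)$, and let $V_i(s)$ be the corresponding velocities. Each $f_i$ solves \eqref{e.rho} with drift $b[f_i]-V_i$. Let $\eta=f_1-f_2$. Each step below discards one unit of time at the start of $[-T,0]$.

\medskip
\emph{Step 1: the other spikes.} By periodicity, near $x=jL$ each $f_i$ is a centered profile at a time shifted by $\pm jT$, translated by $jL+O(2^{|j|}\cD)$. Hence, for $\phi$ supported within $5L/8$ of $jL$,
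\begin{equation}\label{e.cell}
\Big|\int\phi\eta\Big|\le Cm2^{|j|}\cD\|\phi\|_{W^{1,\infty}},\qquad\int_{|x-jL|\le5L/8}|\eta|\le\ell^C2^{|j|}\cD .
\end{equation}
When $2^{|j|}\cD\ge c$, these follow from the mass bound in Proposition \ref{p.period}(c). This covers all $j$ for which the shifted time precedes $6T$. Summing over $j$ gives $|b[\eta]|+|z[\eta]|\le\ell^C\cD$ on $|x|\le2L$. We have
\begin{multline*}
\eta_s+(b[f_1]-V_1)\eta_x-\nu\eta_{xx}+\big(z[f_1]-1-(1-\eps)(f_1+f_2)\big)\eta\\
=-(b[\eta]-V_1+V_2)f_{2,x}-z[\eta]f_2 .
\end{multline*}
Local estimates therefore give $|\eta|\le\ell^C\cD$ on $|x|\le L$.

Now consider $1/4\le x\le7L/8$. There the right side is a negligible multiple of $\cD$, and $z[f_1]\ge\ell^{1/3}$. On both collars the drift points outward and has size at least $1$. We may therefore compare $\pm\eta$ with
\[
\cD\Big(\ell^Ce^{-\ell(x-1/4)}+\ell^Ce^{-\ell(7L/8-x)}+\ell^Ce^{-\ell^{1/4}(s+T-1)}+\ell^{-K}\Big).
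\]
The same applies for $x<0$. So $\eta/\cD$ is negligible on $1/2\le|x|\le3L/4$, and so is $\eta_x/\cD$ on $1\le|x|\le2$. Together with \eqref{e.cell}, this gives
\begin{equation}\label{e.ext}
|b[(1-\zeta)\eta]|\le Cme^{-3L/4}\cD\le\ell^{-5/4}\cD\qquad\text{on }[-2,2].
\end{equation}

\medskip
\emph{Step 2: concentration.} Let $h=\nu/m$, $\kappa=\nu/m^2$, $y=x/h$, $\varsigma=s/\kappa$, and $U_i=h\zeta f_i/m$. Each $U_i$ is bounded together with its derivatives, and $\int U_i=1+O(\ell^{-3})$. It solves
\[
U_\varsigma+\big((\mathsf b_h[U]+\mathsf v)U\big)_y=U_{yy}+\kappa(U-12U^2),\qquad \mathsf b_h[U]=-\tfrac12\big(\sgn(y)e^{-h|y|}\big)*U,
\]
up to negligible cutoff terms whose difference is a negligible multiple of $\cD$. Here $|\mathsf v_i|\le\ell^{-4}$ and $|\mathsf v_1-\mathsf v_2|\le\ell^{-4}\cD$. The difference $E=U_1-U_2$ satisfies $\|E\|_1\le2\cD$ and $\int yE=0$.

By the first inequality in \eqref{e.diss},
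\[
\frac d{d\varsigma}\int y^{2n}U_i\le C_n-c_n\int|y|^{2n-1}U_i\le C_n-c_nh\int y^{2n}U_i .
\]
Thus $\int y^{2n}U_i\le C_n/h$ for every $n$. Let $R_1=\ell^{1/100}$. It follows that on $|y|\ge R_1$ the $U_i$ and their derivatives are negligible, and the drift points inward with size at least $c$. Testing the equation for $|E|$ against $(|y|-R_1)_+^{2n}$ gives, in the same way, $\int(|y|-R_1)_+^{2n}|E|\le C_n\cD/h$. Hence $\int_{|y|\ge2R_1}|E|$ is a negligible multiple of $\cD$.

\medskip
\emph{Step 3: the profile.} Let $Q=\frac18\sech^2(y/4)$, let $U$ be either $U_i$, and let $F=\int_{-\infty}^yU/\int U-\frac12$. By Step 2, $F_\varsigma-FF_y-F_{yy}$ has $L^1$ norm $O(\ell^{-3})$. By $L^1$ contraction, during a time $R_1^2$ the function $F$ stays within $O(R_1^2\ell^{-3})$ of an exact solution $2(\log\Theta)_y$ of Burgers' equation, where $\Theta$ solves the heat equation. Since $U$ is centered and concentrated, we can choose $\Theta$ to be initially log-convex and equal to $e^{|y|/4}$ for $|y|\ge R_1$. Then $\Theta=2e^{\varsigma/16}\cosh(y/4)+O(e^{R_1/4})$, with the same error for $\Theta_y$. Therefore $\|F-\frac12\tanh(y/4)\|_1\le CR_1^2\ell^{-3}$ at the final time. Interpolating with the bound on $U_y$, we obtain
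\begin{equation}\label{e.Q}
\|U_i-Q\|_1+\|U_i-Q\|_\infty\le\ell^{-1/2}.
\end{equation}

\medskip
\emph{Step 4: contraction.} By \eqref{e.Q},
\[
E_\varsigma=E_{yy}-\big(\mathsf b_0[Q]E+\mathsf b_0[E]Q\big)_y+\partial_yg_1+g_2,\qquad\|g_1\|_1\le C\ell^{-1/2}\cD,\quad\|g_2\|_1\le C\kappa\cD .
\]
The homogeneous equation is explicitly solvable. Its solutions are $\psi_{yy}$, where $\psi_\varsigma=\psi_{yy}+\frac12\tanh(y/4)\psi_y$, that is, where $e^{\varsigma/16}\cosh(y/4)\psi$ solves the heat equation. For data $E_0$, let $\psi_0=\frac12|\cdot|*E_0$ and $\psi_\pm(y)=(e^{\varsigma\partial_y^2}\psi_0)(y\pm\varsigma/2)$. The solution is
\[
\sum_\pm\frac{1\pm\tanh(y/4)}2\,\psi_\pm''+2Q(\psi_+'-\psi_-')+Q'(\psi_+-\psi_-).
\]
Its $L^1$ norm is at most $C(1+\varsigma)\|E_0\|_1$, and at most $C(1+\varsigma^{-1/2})\|g\|_1$ if $E_0=g'$. If $E_0$ is supported in $|y|\le2R_1$ and $\varsigma=R_1^2$, then it equals $\Psi\int E_0-Q'\int yE_0$ up to a negligible multiple of $\|E_0\|_1$, where $\Psi=2Q+yQ'$.

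Let $\alpha=\int E$. Duhamel's formula over a time $R_1^2$ now gives $\|E-\alpha\Psi\|_1=o(\cD)$. Since $\int\Psi=1$ and $\int Q\Psi=1/8$, we find in the original time variable that
\[
\frac{d\alpha}{ds}=\int\big(1-12(U_1+U_2)\big)E+o(\cD)=-2\alpha+o(\cD).
\]
Hence $\alpha=o(\cD)$ and $\|E\|_1=o(\cD)$ at $s=0$.

\medskip
\emph{Step 5: the velocity.} Differentiating the centering condition gives
\[
V_i\int\zeta f_i=\int b[(1-\zeta)f_i]\,\zeta f_i-\eps\int x\zeta f_i^2,
\]
up to terms that contain a factor of $f_i$ on $1\le|x|\le2$. Subtract these identities, and use Step 1, \eqref{e.ext}, and Step 2. We get $|V_1-V_2|\le C(\ell^{-5/4}+\ell^{-2}+hR_1)\cD=o(\cD/T)$. With Steps 1 and 4, this proves that $D(t)=o(\cD)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
By Proposition \ref{p.wake}, $X(t)$ converges exponentially, and we translate so that its limit is $0$. The centered profiles converge exponentially in $L^1$ to an even function. By the Lipschitz bound, $\rho(t,\cdot)$ converges exponentially and uniformly on $[-2L/3,2L/3]$. The identity $\rho(t,x)=\rho(t-jT,x-jL)$ shows that the limit extends to an $L$-periodic function $\rho_\infty$. It also shows that $\rho(t,x)-\rho_\infty(x)\to0$ exponentially as $\ell x-2t\to-\infty$. By parabolic regularity $\rho_\infty$ is a steady state, and it is positive by the strong maximum principle.

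Let $P(x)=\eps\rho_\infty(x/\ell)$. Since $\eps\rho=12U$ near the spike and $\rho$ is negligible in the rest of the cell, \eqref{e.Q} gives the shape of $P$. Finally, $\mathcal L=\ell L=(2k-1+o(1))\ell\log\ell$, which is the stated formula.
\end{proof}

\section{Proofs of the technical estimates}\label{s.proofs}

We now prove Proposition \ref{p.period}. The estimates on each time interval are established together by a continuity argument: we assume them with slightly worse constants, and then improve them. In particular we assume that $z\le10m$, which follows from the mass bounds that we obtain. The solution is uniformly continuous, so the presence of infinitely many windows causes no difficulty.

\subsection{The leading edge}

\begin{lemma}\label{l.edge}
The first bound in \textup{(K4)} persists in the moving frame. The second persists up to a constant factor, and it holds as stated for $t\ge1$. The third persists as long as $B(t)\le\ell^{k+\delta/2}e^{2t/\ell}$.
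\end{lemma}

\begin{proof}
Let $\Sigma=\int_x^\infty(x'-x)\rho(x')\,dx'$. By \eqref{e.sym}, $\Sigma_t\le\nu\Sigma_{xx}+\Sigma$, and $\Omega(\xi)$ solves this with equality. So $\Sigma\le\Omega$ on $\xi\ge-H^2$ as long as this holds at $\xi=-H^2$. But this inequality, used near $\xi=H^2$ together with $\rho\le\ell^C$, implies that $\Sigma\le\ell^C<\Omega(-H^2)$ at $\xi=-H^2$. This proves the first claim. The second follows from Lemma \ref{l.reg}.

For the third, note that $z\le Be^{-x}+\int_x^\infty\rho$. Hence $2\ell z\le e^{-(\xi-\xi_c)/\ell}$ for $\xi\ge\xi_c$. In the moving frame, $f=e^\xi\rho$ satisfies
\[
f_t=f_{\xi\xi}-\ell b(f_\xi-f)-(z-\rho+\eps\rho)f .
\]
Therefore $\Lambda$ is a subsolution, and it vanishes at $\xi_c$.
\end{proof}

In particular, $\rho\le e^{-5kS}e^{-2x}$ for $x\ge30kH$ and $t\le kS$. We use this without comment to discard that region.

\subsection{The old spikes and the last gap}\label{ss.old}

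We start with the windows $[X_j-20,X_j+20]$. Apart from the pair that merges, consecutive spikes are always at a distance between $(\frac{3k}2-1-2\delta)H$ and $(2k-1+3\delta)H$. Since $k>4$, the other spikes contribute at most $\ell^{-1-\delta}$ to $\omega$, and Lemma \ref{l.gap} applies. So the gaps become negligible and the windows become quiet. By Lemma \ref{l.win}, the masses stay in $[m/3,3m]$ and equal $(1+o(1))m$ after a time $H$. Moreover $s_1\le\ell^{-2}$ after a time $\ell^{-2}$, so each spike moves by $o(1)$ in a time $kS$. The effect of a collapsing seed on the last spike is estimated in Lemma \ref{l.nuc}.

Next we explain how the region ahead of the last spike is controlled. Suppose that the most recent seed is at $Y$ at time $t_0$, and put $\Gamma=Y+R$. Let $\bar\rho$ solve \eqref{e.lin} with $\bar B=B$ and with data $\rho(t_0,\cdot)$ on $[\Gamma,\infty)$. We extend the data so that $N(t_0,\cdot)$ is constant on $[0,e^\Gamma]$. By \eqref{e.B}, Lemma \ref{l.lin} applies as long as
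\begin{equation}\label{e.small}
\sup_{x\ge\Gamma}\rho+\int_\Gamma^\infty e^{x-\Gamma}\rho\le\ell^{-4}.
\end{equation}
The condition $Be^{-\Gamma}\ge10$ in case (i) holds once the seed has become a spike. Thus $\bar\rho$ controls $\rho$ on $[\Gamma+1,\infty)$. To reach $\Gamma$, we use Lemma \ref{l.comp} on an interval ending at $\Gamma+3$, with alternative (a) on the right collar. There are two cases.

\emph{During the collapse,} which lasts a time $CH$, we have $\bar\rho\le e^{t-t_0-H^3}$ by (S3). We take $I=[\Gamma-1,\Gamma+3]$ and $w=\ell^{-K}e^{2(t-t_0)}$. On the left collar the modified $z_+$ is at most $w$, so (b) holds with $\vartheta=4\ell^{-1/2}$. Hence $\rho$ is negligible on $[\Gamma,\infty)$.

\emph{Afterward,} we let $I$ start in the collar of the last window. We will always have $z\ge\ell$ on $I$. So, as in Lemma \ref{l.gap}, any constant $w\in[\ell^{-K},1]$ is a barrier. Thus $\rho$ is negligible to the right of the last window until time $t_0+H^{5/2}$. By then this window is quiet, and we shrink it to $[X-4,X+4]$. From then on we take $w=a_0$. It remains to check, in each case, that $\bar\rho$ satisfies \eqref{e.small} with room to spare and that $\bar\rho\le a_0/2$ on $[\Gamma+2,\Gamma+3]$.

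\subsection{The birth of a spike}

\begin{lemma}\label{l.nuc}
Suppose that $\rho$ has a seed at $Y$ at time $t_0$. Suppose that the last spike has center $X_-$ and a window of half-width $20$, and that $\rho\le2a_0$ from the right collar of this window up to $Y$. Assume that $\tau=e^{Y-X_-}/m$ satisfies $cH^2\le\tau\le\ell^{(k-1)/2}$.

Then, at time $t_0+CH$, the window $[Y-R,Y+R]$ is quiet, with $M=(1+o(1))m$ and $X=Y+O(1)$. The density in the gap to its left is negligible, and the old spike has moved by $o(1)$. Until that time, $B\le(\frac12+o(1))me^X$, where $X$ is the final position.
\end{lemma}

\begin{proof}
Take $t_0=0$ and $Y=0$, and put
\[
a=a_0e^t,\qquad G=-\log(\tau\ell),\qquad\gamma=\tfrac12\log H,\qquad\beta=1-H^{-2}.
\]
The old spikes generate a drift of size comparable to $e^{-x}/\tau$ on $x\ge G$, and this is comparable to $\ell$ at $G$. Let $t_*=O(H)$ be the time at which $a=\tau\sqrt\ell$. Define $w=A(t)e^{\beta x}$, where $A=1.01\,ae^{t/H^2}$ until $t_*$. After $t_*$, let $A$ decay at the rate $\ell^{1/5}$ until it reaches $\ell^{-K}$, and then stay constant. Note that $w\le1.03\,ae^x$ on $[G,0]$. We claim that, for $t\le t_*+3$,
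\begin{equation}\label{e.boot}
\rho\le w+O(e^{-\ell^{1/3}})\ \text{ on }[G+1,-\gamma-1],\qquad\int_{-\gamma}^\infty e^{-x}\rho\ge1.09\,a .
\end{equation}

\medskip
\emph{Step 1: the old spike.} On the interval from its right collar to $G+3$ we have $z\ge c\ell$. Apply Lemma \ref{l.comp} there with the barrier $30Ae^{\beta G}+2a_0e^{-\ell^{1/5}t}$, using \eqref{e.boot} on the right collar. We obtain $\rho\le C\ell^{-1/2}$ in this gap. With \eqref{e.mom} below, the old window has $\sigma+\omega\le CH\ell^{-1/2}$. So it stays regular, and its center moves by $o(1)$.

\medskip
\emph{Step 2: moments.} Let $\zeta$ increase from $0$ to $1$ on $[G+1,G+2]$, and let $\mu=\zeta\rho$. On $\supp\zeta'$ we have $|b|\rho\le Ca/\tau$. So, for convex $\phi$ with $|\phi'|+|\phi''|\le C$, \eqref{e.sym} and \eqref{e.test} give
\begin{equation}\label{e.conv}
\frac d{dt}\Big(\frac1a\int\phi\mu\Big)\le\frac1a\int\big(\phi'\,b[(1-\zeta)\rho]-\eps\phi\rho+C\nu\big)\mu+\frac{C(1+|\phi(G)|)}\tau .
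\end{equation}
By (S1)--(S3), $\int\mu\le Ca_0$ initially. Taking $\phi=1$ gives $\int\mu\le Ca$. Together with the first part of \eqref{e.boot} and $e^\gamma\le H$, this yields
\begin{equation}\label{e.mom}
\int e^{-x}\mu\le CHa .
\end{equation}
Next take a convex $\phi\ge0$ that equals $-x$ for $x\le-1$ and $0$ for $x\ge1$. Since $|b[(1-\zeta)\rho]|\le Ce^{-x}/\tau$, the right side of \eqref{e.conv} is $O(H/\tau+\nu)=O(1/H)$. Hence $\int(-x)_+\mu\le Ca$. In particular, the mass of $\mu$ to the left of $-\gamma$ is $o(a)$.

Finally take $\phi=-\varphi$. Then $\phi'\ge0$ is supported in $x\ge-10$, where $b[(1-\zeta)\rho]\le0$. By Lemma \ref{l.reg}, $\eps\rho\le C(\ell+a)^2/m^2\le\ell^{-1}$ on $\supp\zeta$. So (S2) gives $\int\varphi\mu\ge(1.1-o(1))a$. Since $\varphi\le\min(e^{-x},C)$, this improves the second part of \eqref{e.boot}.

\medskip
\emph{Step 3: the barrier.} On $I=[G,-\gamma]$, the second part of \eqref{e.boot} gives $2z_+\ge1.09\,ae^x$. Hence $w\le1.9z_+$. The left side of \eqref{e.super} is
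\[
w\Big(\frac{\dot A}A-1-\nu\beta^2+(1+\beta)z_++(1-\beta)z_--w\Big)\ge w\Big(\frac{\dot A}A-1-\nu+\frac z{H^2}\Big).
\]
This is at least $w/(2H^2)$ before $t_*$. The same is true after $t_*$, because then $z\ge2\sqrt{z_+z_-}\ge c\sqrt{a/\tau}\ge c\ell^{1/4}$.

On the left collar, the outward drift is at least $c\ell$. On the right collar, the mass in $[-\gamma,\infty)$ contributes at least $w/1.9$. The modified density on the left contributes at most $w/(2+2\beta)+Ce^\gamma/\tau$ in the opposite direction. So the outward drift is at least $w/5-CH^{-3/2}$, and (b) holds with $\vartheta=CH^{-3/2}$. By (S1), Lemma \ref{l.comp} applies, and it improves the first part of \eqref{e.boot}. This proves the claim.

\medskip
\emph{Step 4: collapse and growth.} From time $t_*+1$, the density is negligible between the old window and $-\gamma-1$. So the old window is quiet at time $t_*+3$. At that time Step 2 shows that $J=[-R,R]$ has $M\asymp\tau\sqrt\ell$ and $X=O(1)$. Its $\omega$ is $O(e^R/\tau)$, so it is regular, with $r\ge\ell^{1/3}$. Lemma \ref{l.gap} now applies to the gap on its left, since $\sqrt{M/\tau}\ge c\ell^{1/4}$. Section \ref{ss.old} controls the density on its right.

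By Lemma \ref{l.win}, $J$ is quiet after a time $H^2\ell^{-1/3}$. From then on both spikes move at speed $O(1/\tau+\ell^{-1/3})$, so they move by $o(1)$ in a time $CH$. By \eqref{e.M}, $M$ reaches $(1+o(1))m$ within a time $CH$ and never exceeds $(1+o(1))m$. Before $J$ is quiet we have $B\le C\tau\sqrt\ell\,e^R=o(m)$. Afterward, $B=(\frac12+o(1))Me^X$.
\end{proof}

\subsection{The first waiting time}

Apply Lemma \ref{l.nuc} at $t=0$, where $\tau=\ell^{k/2-1+O(\delta)}$. It produces a spike at $X_0=O(1)$, which then moves by $o(1)$. Let $B_0=\frac12me^{X_0}=\ell^{k+o(1)}$ and $\Gamma=R$. As long as \eqref{e.small} holds, there are constants $B_\pm=(1+o(1))B_0$ with
\[
B\le B_+\quad\text{for }t\ge0,\qquad B\ge B_-\quad\text{for }t\ge H^2 .
\]
In \eqref{e.N}, outside an event of probability $e^{-c\ell H^2}$, we have $\cE_s\ge1/2$ for $s\le\ell/H^2$. In that case
\begin{equation}\label{e.I}
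\cI_t\ge B_0\ \text{ for }t\ge H^{5/2},\qquad\cI_t\ge e^{x_c-o(H)}\ \text{ for }t\ge\ell .
\end{equation}
By (K4), $\rho_0\le e^{-S}$ for $x\ge\log B_0$. Hence $\bar\rho$ is negligible for $t\le S/2$.

For later times we replace the data by a more regular function. The range of $\xi$ in (K5) corresponds to an interval $[x_1,x_2]$, with $x_c-3\delta H\le x_1\le x_c-\delta H$. We mollify $f$ and set $N_0(e^x)=e^{-x-\xi+f}$ on this interval. We extend $N_0$ smoothly to $y\ge0$, in such a way that $-yN_0'/N_0\ge(1-O(\delta))\ell$ for $y\ge e^{x_1}$ and
\[
\tfrac\ell2\min(1,ye^{-x_1})\le-yN_0'(y)/N_0(y)\le2\ell\min(1,ye^{-x_1}).
\]
Let $N$ be given by \eqref{e.N} with data $N_0$. By \eqref{e.I}, the data to the left of $x_1$ contribute very little. Both sets of data are below $e^{-9kS}$ to the right of $x_2$. Thus, for $t\ge S/2$ and $\Gamma+1\le x\le30kH$,
\begin{equation}\label{e.rhoN}
\rho=(1+O(\delta))\,e^{(1+\nu)t+x}N(t,e^x)+O(e^{-5kS}).
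\end{equation}

\medskip
\emph{The shape of $N$.} By \eqref{e.N}, the function $g=-N_y/N$ is bounded and satisfies $0\le yg\le2\ell$. It solves
\begin{equation}\label{e.g}
g_t-Bg_y+2\nu yg(yg)_y=\nu(y^2g_{yy}+5yg_y+3g).
\end{equation}
Insert $\Phi(s)/(2\nu\hat Bt^2)$ with $s=y/(\hat Bt)$ and $\hat B$ constant. The left side of \eqref{e.g} becomes
\[
\frac{\mathcal R[\Phi]+(1-B/\hat B)\Phi'}{2\nu\hat Bt^3},\qquad\text{where }\ \mathcal R[\Phi]=s\Phi(s\Phi)'-2\Phi-(1+s)\Phi' .
\]
We use the two profiles
\begin{align*}
\Phi_-&=\frac4{1+s},&\mathcal R[\Phi_-]&=-\frac{4(s-1)^2}{(1+s)^3}\le0,\\
\Phi_+&=\frac{2(3+s)}{1+3s},&\mathcal R[\Phi_+]&=\frac{4(s-1)^2(3s^2+8s+1)}{(1+3s)^3}\ge0 .
\end{align*}
Both are decreasing, with $(s\Phi)'>0$ and $s|\Phi'|+s^2|\Phi''|\le C\Phi$. It follows that
\[
g_-=\frac{e^{-C\nu t}}{2\nu B_+(t+4\ell)^2}\Phi_-\Big(\frac y{B_+(t+4\ell)}\Big),\qquad
g_+=\frac{e^{C\nu t}}{2\nu B_-(t-H^2)^2}\Phi_+\Big(\frac y{B_-(t-H^2)}\Big)
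\]
are a subsolution for $t\ge0$ and a supersolution for $t>H^2$. We have $g_-\le g$ at $t=0$, and $g_+\to\infty$ uniformly as $t\downarrow H^2$. The differences $g-g_\pm$ satisfy linear inequalities with drift $O(1+y)$ and with zeroth order coefficient at most $3\nu$. No boundary condition is needed at $y=0$, since $B>0$. Hence $g_-\le g\le g_+$.

Let $e^{Y(t)}=\nu B_0t^2/2$. For $S/2\le t\le kS$ we conclude that
\begin{equation}\label{e.shape}
1-o(1)\le e^{Y(t)}g(t,y)\le\tfrac32+o(1)\qquad\text{for }y\le e^{Y(t)+R}.
\end{equation}
In particular, $N(t,y)\le e^{-H^4}N(t,0)$ for $y\ge e^{Y(t)+R/2}$.

\medskip
\emph{The size of $N$.} Define $\hat q$ by $N_0(e^{x_c})=e^{-\hat qS}$, so that $\hat q=q+O(\delta^2)+o(1)$. We claim that
\begin{equation}\label{e.level}
\log N(t,e^x)=-\hat qS-\frac{\ell^2(x-x_c)_+^2}{4t}+o(S)
\end{equation}
for $S/2\le t\le kS$, whenever $\lambda=\ell(x-x_c)_+/(2t)\le1-C\delta$. This includes $y=0$.

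For the upper bound, \eqref{e.I} and the slope of $N_0$ give
\[
N_0(\cE_te^x+\cI_t)\le\exp\big(-\hat qS+o(S)-\lambda\ell(x-x_c+\sqrt{2\nu}W_t)\big)
\]
outside the exceptional event, and we take expectations. For the lower bound, keep only the paths for which $\sqrt{2\nu}W_s$ stays within $1$ of $-(s/t)(x-x_c)_+$. By the Cameron-Martin formula, their probability is at least $\frac12\exp(-\ell^2(x-x_c)_+^2/(4t))$. On these paths $\cE_te^x+\cI_t\le e^{x_c+o(H)}$. This proves \eqref{e.level}.

\medskip
\emph{The second seed.} Let $\cA(t)=e^{(1+\nu)t+Y(t)}N(t,0)$. While $\cA\le a_0$, \eqref{e.rhoN} and \eqref{e.shape} give $\rho\le Ca_0\min(1,e^{x-Y(t)})$ for $x\ge\Gamma+1$, and $\int_\Gamma^\infty e^x\rho\le\ell^{-5+o(1)}$. These are the bounds required in Section \ref{ss.old}. By \eqref{e.level}, $\cA$ first reaches $a_0$ at a time
\[
t_1=\hat qS+o(S).
\]
Let $Y_1=Y(t_1)=kH+o(H)$. Then $e^{Y_1-X_0}/m=\nu t_1^2/4\asymp H^2$.

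We check that $\rho(t_1,\cdot)$ has a seed at $Y_1$. Conditions (S1) and (S3) follow from \eqref{e.rhoN} and \eqref{e.shape}. For (S2), let $\tilde N(y)=N(t_1,e^{Y_1}y)/N(t_1,0)$. Up to $o(1)$ corrections in the rates, \eqref{e.shape} says that $e^y\tilde N(y)$ is nonincreasing and that $\tilde N\ge e^{-3y/2}$. The function $\varphi(\log y)$ is also nonincreasing. By Chebyshev's correlation inequality for the measure $e^{-y}dy$ and \eqref{e.176},
\[
\int\varphi(\log y)\tilde N\,dy\ge1.76\int\tilde N\,dy-o(1)\ge1.76\cdot\tfrac23-o(1)>1.17 .
\]
So (S2) holds when $\delta$ is small.

\medskip
\emph{The slope near $2kH$.} Since $2q_*>k+1$, \eqref{e.level} applies at time $t_1$ for $|x-2kH|\le H/2$. There it gives $\log\rho(t_1,x)=-\ell^2(x-x_c)^2/(4t_1)+o(S)$. Apply Lemma \ref{l.lin}(ii) on $[t_1-\theta S,t_1]$, with $\bar B=0$ and the boundary point $(2k-\frac34)H$. It shows that $\rho(t_1,\cdot)=(1+o(1))e^{\phi}$ on $|x-2kH|\le H/2$, where $e^\phi$ is a positive solution of the heat equation at time $\theta S$. Therefore $\phi''\ge-1/(2\nu\theta S)$. A function with this lower bound that is within $o(S)$ of the parabola above has its derivative within $o(\ell)$ of that of the parabola, away from the endpoints. Thus, for $x=2kH+o(H)$,
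\begin{equation}\label{e.slope}
\phi(x)=-\frac{(k-1)^2}{4\hat q}S+o(S),\qquad\phi'(x)=-(\lambda_1+o(1))\ell,\qquad\text{where }\lambda_1=\frac{k-1}{2\hat q}.
\end{equation}

\subsection{Merging}\label{ss.merge}

At time $t_1$, enlarge the window around $X_0$ to half-width $20$ and apply Lemma \ref{l.nuc}. We obtain two quiet spikes of mass $(1+o(1))m$, whose distance $\Delta$ satisfies $me^{-\Delta}\asymp H^{-2}$. Give both of them windows of half-width $R$. By \eqref{e.X}, each moves toward the other at speed $(\frac12+o(1))me^{-\Delta}$. So $me^{-\Delta}$ reaches $H^{10}$ after a time comparable to $H^2$. Each spike moves only $O(\log H)$ during this time, so both windows stay quiet.

At that moment, replace the two windows by a single window that extends $3$ units beyond both centers. It has $M=(2+o(1))m$, $X=(k/2+o(1))H$, $r\ge cH^9$, and $\omega\le\ell^{-1}$, so it is regular. The center of the next spike on the left is at distance at most $(2k-1+2\delta)H$ from $X$, so Lemma \ref{l.gap} applies on that side. On the other side, Jensen's inequality gives $z\ge\ell$ up to $Y_1+R+3$, as required in Section \ref{ss.old}.

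By \eqref{e.s} and \eqref{e.X}, the window is quiet after a time $H^{-5}$. During this time $X$ changes by $o(1)$, and $M$ by a factor $1+o(1)$. We have obtained a single spike, whose mass relaxes to $m$ by \eqref{e.M}. If $t'=t_1+O(H^2)$ is the time at which the merging ends, then
\begin{equation}\label{e.I0}
\cI_0:=\int_{t_1}^{t'}B=\ell^{2k+o(1)},\qquad B\le\ell^{2k+o(1)}\ \text{ on }[t_1,t'],\qquad B=\ell^{3k/2+o(1)}\ \text{ after }t'.
\end{equation}
Since $2t_1/\ell>(k+\frac12)H$, the condition on $B$ in Lemma \ref{l.edge} holds at all times.

\subsection{The second waiting time}

Now $\Gamma=Y_1+R$, and we use \eqref{e.N} from time $t_1$, with data $N_1(y)=\rho(t_1,\log y)/y$ for $y\ge e^\Gamma$. The function $N$ in \eqref{e.rhoN} is decreasing in $y$. Hence
\begin{equation}\label{e.mono}
N_1(y')\le2N_1(y)+e^{-4kS}\qquad\text{for }y'\ge y .
\end{equation}
For $t'\le t\le kS$, consider the events
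\[
F_1=\Big\{\sup_{s\le t'}|\log\cE_s|\le\ell^{-1/3}\Big\},\qquad F_2=\Big\{\sup_{s\le t}|\log\cE_s|\le1/H\Big\}.
\]
Their complements have probabilities at most $e^{-\ell^{5/4}}$ and $e^{-c\ell/H^3}$. On $F_1$, \eqref{e.slope} and \eqref{e.mono} give $N_1(\cE_ty+\cI_t)\le e^{C\ell^{2/3}}N_1(\cI_0)$. On $F_1\cap F_2$, \eqref{e.I0} gives $\cI_t=(1+O(\ell^{-1/3}))\cI_0$, so $N_1(\cI_t)\ge e^{-C\ell^{2/3}}N_1(\cI_0)$. It follows that the complement of $F_1\cap F_2$ contributes at most $e^{-\ell^{3/4}}N(t,0)$ to $N(t,y)$.

Define $Y_2=(2k-1+o(1))H$ by $e^{Y_2}=\cI_0/(\lambda_1\ell)$. On $F_1\cap F_2$ we use \eqref{e.slope} for $y\le e^{Y_2+R}$, and \eqref{e.mono} for larger $y$. We find
\begin{gather}
\frac{N(t,y)}{N(t,0)}=(1+o(1))\exp\big(-(1+o(1))ye^{-Y_2}\big)+O(e^{-H^4}),\label{e.gumbel}\\
\log N(t,0)=-\frac{(k-1)^2}{4\hat q}S+o(S).\label{e.level2}
\end{gather}
As before, the bounds required in Section \ref{ss.old} hold while $e^{(1+\nu)(t-t_1)+Y_2}N(t,0)\le2a_0$.

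Let $\zeta_*$ increase from $0$ to $1$ on the unit interval starting at $(2k-\frac32)H$. Let $T$ be the first time after $(q_*+(k-1)^2/(8q_*))S$ at which $\int\zeta_*\rho=a_0$. Define $Y'$ by $e^{Y'}=a_0^{-1}\int\zeta_*e^x\rho(T,\cdot)$. By \eqref{e.gumbel} and \eqref{e.level2},
\begin{equation}\label{e.T}
T=\Big(\hat q+\frac{(k-1)^2}{4\hat q}+o(1)\Big)S,\qquad Y'=Y_2+o(1).
\end{equation}
By \eqref{e.gumbel} and \eqref{e.176}, $\rho(T,\cdot)$ has a seed at $Y'$.

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{p.period}]
Let $X_1'+Y'$ be the center of mass of $\rho(T,\cdot)$ on $[kH/4,3kH/4]$. Let $X'_{j+1}+Y'$ be its center of mass on $[X_j-20,X_j+20]$. The statements about these points follow from Sections \ref{ss.old} and \ref{ss.merge}. By \eqref{e.T},
\[
q'=q+2k-1-2\hat q-\frac{(k-1)^2}{2\hat q}+o(1)=\mathcal F(q)+O(\delta^2)+o(1).
\]
Since $|\mathcal F'(q_*)|<1$, we have $|q'-q_*|<\delta$ when $\delta$ is small. This proves (a), and (c) was proved along the way.

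We turn to (b). Property (K1) follows from Lemma \ref{l.reg}. Property (K2) follows from Section \ref{ss.old} and \eqref{e.gumbel}, and we have just proved (K3). The definition of $q'$ makes the coordinate $\xi$ for $\pi'$ agree with the moving frame at time $T$. So (K4) follows from Lemma \ref{l.edge}.

For (K5), apply Lemma \ref{l.lin}(ii) on $[T-\theta S,T]$, with $\bar B=0$ and the boundary point $(3k-1)H$. This is allowed by \eqref{e.I0}. We obtain a function $f$ with $f''\ge-1/(2\theta S)$ such that
\[
\rho(T,\cdot)=(1+o(1))e^{-\xi+f(\xi)}+O(e^{-20kS})\qquad\text{for }\xi\ge(q_*-\tfrac12)S .
\]
By (K4), $f\le o(S)$ on $[(q_*-\frac12)S,11kS]$, and $f\ge-o(S)$ on $[\xi_c+1,11kS]$. Within the first of these ranges,
\begin{equation}\label{e.semi}
f(\xi)+f'(\xi)s-\frac{s^2}{4\theta S}\le f(\xi+s)\le o(S).
\end{equation}
At $\xi=\xi_c+1$, this implies first that $f'=o(1)$, and then that $f\ge-(4\delta^2/\theta+o(1))S$ on $[(q_*-2\delta)S,\xi_c+1]$. Taking $s=\pm\delta S$ in \eqref{e.semi} now gives $|f'|\le5\delta/\theta$ on the range in (K5). This proves (b).

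Finally, the solutions obey uniform bounds, so compactness and uniqueness imply that they depend continuously on the data in the locally uniform topology. Lemma \ref{l.edge} makes the integrals that define $T$ and $Y'$ continuous. By \eqref{e.test} and \eqref{e.gumbel}, $\frac d{dt}\int\zeta_*\rho=(1+o(1))a_0>0$ at time $T$. Hence $T$ is continuous, and so are $Y'$, the $X_j'$, and $\rho(T,\cdot)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHS} M. Avery, M. Holzer, and A. Scheel. Pushed and pulled fronts in a logistic Keller-Segel model with chemorepulsion. arXiv:2308.01754.

\bibitem{CE} P. Collet and J.-P. Eckmann. The existence of dendritic fronts. \emph{Comm. Math. Phys.}, 107, 1986.

\bibitem{EW} J.-P. Eckmann and C. E. Wayne. Propagating fronts and the center manifold theorem. \emph{Comm. Math. Phys.}, 136, 1991.

\bibitem{FH} G. Faye and M. Holzer. Modulated traveling fronts for a nonlocal Fisher-KPP equation: a dynamical systems approach. arXiv:1409.8143.

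\bibitem{HH} F. Hamel and C. Henderson. Propagation in a Fisher-KPP equation with non-local advection. arXiv:1709.00923.

\bibitem{HR} C. Henderson and M. Rezek. Traveling waves for the Keller-Segel-FKPP equation with strong chemotaxis. arXiv:2304.10024.

\bibitem{Hopf} E. Hopf. The partial differential equation $u_t+uu_x=\mu u_{xx}$. \emph{Comm. Pure Appl. Math.}, 3, 1950.

\bibitem{KKW} K. Kang, T. Kolokolnikov, and M. J. Ward. The stability and dynamics of a spike in the 1D Keller-Segel model. \emph{IMA J. Appl. Math.}, 72, 2007.

\bibitem{KS} I. Karatzas and S. E. Shreve. \emph{Brownian Motion and Stochastic Calculus}. Springer, second edition, 1991.

\bibitem{KWA} T. Kolokolnikov, J. Wei, and A. Alcolado. Basic mechanisms driving complex spike dynamics in a chemotaxis model with logistic growth. \emph{SIAM J. Appl. Math.}, 74, 2014.

\bibitem{KWW} F. Kong, M. J. Ward, and J. Wei. Existence, stability and slow dynamics of spikes in a 1D minimal Keller-Segel model with logistic growth. arXiv:2307.15896.

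\bibitem{LY} P. Li and S.-T. Yau. On the parabolic kernel of the Schr\"odinger operator. \emph{Acta Math.}, 156, 1986.

\bibitem{Lieberman} G. M. Lieberman. \emph{Second Order Parabolic Differential Equations}. World Scientific, 1996.

\bibitem{NPR} G. Nadin, B. Perthame, and L. Ryzhik. Traveling waves for the Keller-Segel system with Fisher birth terms. \emph{Interfaces Free Bound.}, 10, 2008.

\bibitem{NPT} G. Nadin, B. Perthame, and M. Tang. Can a traveling wave connect two unstable states? The case of the nonlocal Fisher equation. arXiv:1011.4561.

\bibitem{NBLM} D. J. Needham, J. Billingham, N. M. Ladas, and J. C. Meyer. The evolution problem for the 1D nonlocal Fisher-KPP equation with a top hat kernel. Part 1. The Cauchy problem on the real line. arXiv:2304.10922.

\bibitem{PH} K. J. Painter and T. Hillen. Spatio-temporal chaos in a chemotaxis model. \emph{Phys. D}, 240:363--375, 2011.

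\bibitem{SS} R. B. Salako and W. Shen. Global existence and asymptotic behavior of classical solutions to a parabolic-elliptic chemotaxis system with logistic source on $\R^N$. \emph{J. Differential Equations}, 262, 2017. arXiv:1608.02031.

\bibitem{SSX} R. B. Salako, W. Shen, and S. Xue. Can chemotaxis speed up or slow down the spatial spreading in parabolic-elliptic Keller-Segel systems with logistic source? arXiv:1901.00045.

\bibitem{Scheel} A. Scheel. Spinodal decomposition and coarsening fronts in the Cahn-Hilliard equation. \emph{J. Dynam. Differential Equations}, 29, 2017.

\bibitem{Shen} W. Shen. Existence, uniqueness, stability, and monotonicity of traveling waves for repulsion/attraction chemotaxis models with logistic type source. arXiv:2605.04401.

\bibitem{SKT} N. Shigesada, K. Kawasaki, and E. Teramoto. Traveling periodic waves in heterogeneous environments. \emph{Theoret. Population Biol.}, 30, 1986.

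\end{thebibliography}

\end{document}
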